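\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\D}{\mathbf{D}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
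\newcommand{\cR}{\mathscr{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\MP}[2]{\left\langle #1,\,#2\right\rangle_{\rm M}}

\title{The Mukai pairing on Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Mukai pairing on the Hochschild homology of smooth Artin stacks with affine diagonal, in characteristic zero. We prove that if the stack has good moduli spaces locally in the Zariski topology, then the pairing is non-degenerate whenever it is defined. The theorem extends to smooth stacks proper over a possibly singular stack of this kind. In place of Serre duality, which fails here, we use approximations of the diagonal by coherent kernels. We also show that the Zariski topology cannot be replaced by the \'etale topology: non-degeneracy can be lost on dividing by a cyclic group of order six.
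\end{abstract}

\section*{Introduction}

C\u ald\u araru and Willerton~\cite{CW} equip the Hochschild homology of a smooth proper variety or Deligne--Mumford stack with a non-degenerate pairing. They show that adjoint kernels induce adjoint maps for it, and that it satisfies a Riemann--Roch formula and the Cardy Condition. Our aim is to establish the same structure for Artin stacks.

When stabilizers have positive dimension, the known proofs of non-degeneracy break down. The identity kernel is not coherent. Already for $[\Aff^1/\Gm]$ the derived category has no Serre functor, and Hochschild homology is infinite dimensional. The pairing is nevertheless non-degenerate in wide generality.

\subsection*{The Hochschild structure}

We work over an algebraically closed field $k$ of characteristic zero. A \emph{stack} is an algebraic stack of finite type over $k$ with affine diagonal. It is \emph{cohomologically proper} if all its coherent sheaves have finite dimensional cohomology. A \emph{space} is a smooth, cohomologically proper stack.

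For a smooth stack $X$, let $\D(X)$ be the dg category of bounded coherent complexes, and let $\HH_\bullet(X)$ be its Hochschild homology. The functor $\RHom$ on $\D(X)^{\op}\otimes\D(X)$ takes values in $\D(\pt)$ exactly when $X$ is a space. In that case the K\"unneth isomorphism and the identification $\HH_\bullet(\D(X)^{\op})\cong\HH_\bullet(\D(X))$ give the \emph{Mukai pairing}
\[ \MP{-}{-}\colon \HH_i(X)\otimes\HH_{-i}(X)\to k. \]
This is Shklyarov's definition~\cite{Shk}. For its agreement with that of~\cite{CW} in the smooth proper case, up to sign conventions, see~\cite{Ram,Pol,Min}. We call the pairing \emph{non-degenerate} if its left and right kernels are zero.

\subsection*{Properties of the Mukai pairing}

With this definition, functoriality, adjointness, Riemann--Roch and the Cardy Condition are formal (Proposition~\ref{prop:formal}). The difficulty lies in non-degeneracy. Call a stack \emph{locally good} if it is covered by open substacks which have separated good moduli spaces in the sense of Alper~\cite{Alp}.

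\begin{Theorem}[Non-degeneracy]\label{thm:main}
Let $X$ be a smooth stack which has a proper morphism to a cohomologically proper, locally good stack $Y$. Then the Mukai pairing on $\HH_\bullet(X)$ is non-degenerate. Moreover, for any $v_1,\dots,v_r\in\HH_\bullet(X)$ there is a class $\kappa\in\KK_0(X\times X)_\Q$ with $\kappa_*v_j=v_j$ for all $j$.
\end{Theorem}

Such an $X$ is automatically a space. Taking $Y=X$, we see that the Mukai pairing of a smooth, locally good stack is non-degenerate whenever it is defined. The theorem applies to the following stacks:
\begin{itemize}
\item smooth proper Deligne--Mumford stacks, with $Y=\pt$, as in~\cite{CW};
\item all smooth stacks with a proper good moduli space;
\item quotients of smooth proper algebraic spaces by a reductive group $G$, with $Y=BG$;
\item all cohomologically proper quotients of smooth separated schemes by a torus, since these have invariant affine covers~\cite{Sum}.
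\end{itemize}

Some hypothesis is needed, since the space $B\mathbb{G}_a$ has $\HH_{-1}\neq0$ and $\HH_1=0$. One might hope that reductive stabilizers suffice, or at least that it is enough to have good moduli spaces \'etale locally. Both hopes are false.

\begin{Theorem}\label{thm:counter}
There is a space $X$, all of whose stabilizers are linearly reductive, such that $\HH_{-3}(X)$ is infinite dimensional and $\HH_3(X)=0$. In particular its Mukai pairing is degenerate. It is the quotient of a locally good space by an action of $\Z/6$.
\end{Theorem}

We do not give a condition that is both necessary and sufficient for non-degeneracy.

\subsection*{Earlier work}

Shklyarov~\cite{Shk} proved non-degeneracy for smooth proper dg algebras. Their Hochschild homology is finite dimensional, so his theorem does not apply directly here. Some Artin stacks can be treated by combining it with an infinite semiorthogonal decomposition into smooth proper pieces. Decompositions have been constructed by \v Spenko and Van den Bergh~\cite{SVdB} for quotient stacks with a good quotient, by Halpern-Leistner~\cite{HL} for Kirwan--Ness stratifications, and by Bu, P\u adurariu and Toda~\cite{BPT} for quasi-symmetric stacks with a good moduli space and a norm on graded points. Halpern-Leistner and Pomerleano~\cite{HLP} used this method to develop Hodge theory for the Hochschild homology of quotient stacks.

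These are the closest results known to us. Theorem~\ref{thm:main} needs no quotient presentation, polarization, norm or stratification, and neither $X$ nor $Y$ need have a moduli space.

Several ideas in the proof have antecedents. Approximating the identity functor by compact kernels is close to Efimov's notion of a nuclear category~\cite{Efi}. The connectivity argument of Section~\ref{subsec:purity} is modelled on arguments with weights of motives, as in~\cite{Bon}. The induction on supports in Section~\ref{subsec:dev} follows Bloch and Srinivas~\cite{BS}. The topological input to Theorem~\ref{thm:counter} is a simple case of a theorem of Oliver~\cite{Oli}.

\subsection*{Synopsis}

Section~\ref{sec:formal} collects background and formal properties. In Section~\ref{sec:approx} we approximate the diagonal when $Y$ has a good moduli space. In Section~\ref{sec:nerve} we show that cohomological properness forces certain nerves of a cover of $Y$ to be acyclic. Section~\ref{sec:glue} uses this to glue the approximations, and Section~\ref{sec:proof} finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

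\subsection*{Notation}

We write $\QC(X)$ for the dg category of quasi-coherent complexes, $\HH(-)$ for the Hochschild complex, $\KK(-)$ for connective K-theory, and $\GG(X)$ for the K-theory of coherent sheaves on $X$. The thick subcategory generated by $E$ is $\langle E\rangle$. Fibre products of stacks are underived. \emph{Acyclic} means having the rational homology of a point.

\section{Kernels and the Mukai pairing}\label{sec:formal}

Here we list the standard results that we use, and reduce non-degeneracy to a statement about kernels.

\subsection{Background.}

\begin{itemize}
\item[(A)] Push-forward along a morphism of stacks has finite cohomological dimension, preserves colimits, and satisfies base change and the projection formula. If $U$ and $V$ are smooth, then $\QC(U)$ is compactly generated with compact objects $\D(U)$, and $\D(U)\otimes\D(V)\to\D(U\times V)$ is a Morita equivalence. Objects $M\in\QC(U\times V)$, called \emph{kernels}, correspond to colimit-preserving functors $E\mapsto M(E)$ from $\QC(U)$ to $\QC(V)$. See~\cite[\S\S1.4, 3.3, 4.2, 4.3]{DG}.

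\item[(B)] Proper push-forward preserves coherence~\cite{Ols}. Every quasi-coherent sheaf is the union of its coherent subsheaves. Hence coherent sheaves and complexes extend from open substacks, and restriction to an open substack is a localization. By d\'evissage, the K-theory of coherent complexes supported on a closed substack $T$ is $\GG(T)$. By Quillen's localization theorem, $\GG$ is a Zariski sheaf of spectra.

\item[(C)] Good moduli space morphisms are stable under base change. Push-forward along them is exact and preserves coherence, and each fibre has a unique closed point. If $q\colon Y\to W$ is one and $A$ is a quasi-coherent $\cO_Y$-algebra, then so is $\Spec_YA\to\Spec_Wq_*A$. See~\cite[4.7, 4.14, 4.16, 9.1]{Alp}.

\item[(D)] Hochschild homology is Morita invariant, preserves filtered colimits, and takes localizations to exact triangles~\cite{Kel}. The Dennis trace, followed by the K\"unneth map and evaluation, gives a map
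\begin{equation}\label{eq:action}
\KK(\Fun(\bB,\bB'))_\Q\to\RHom_k(\HH(\bB),\HH(\bB')),
\end{equation}
natural in the dg categories $\bB$ and $\bB'$. It sends a functor $\Phi$ to the induced map $\Phi_*$. In particular $\Phi_*$ is additive in exact triangles of functors.
\end{itemize}

\subsection{Formal properties.}

An endomorphism $e$ of an object $E\in\D(X)$ is a Hochschild $0$-cycle. We write $\iota^E(e)$ for its class, and put $\ch(E)=\iota^E(\mathrm{id})$. The following is well known for proper dg categories; compare~\cite{Shk,Pol}.

\begin{Proposition}\label{prop:formal}
Dg functors between the derived categories of spaces act functorially on Hochschild homology. If $\Psi$ is left adjoint to $\Phi$, then $\MP{\Psi_*v}{w}=\MP{v}{\Phi_*w}$. The number $\MP{\iota^E(e)}{\iota^F(f)}$ is the supertrace of $\varphi\mapsto f\varphi e$ on $\Hom^\bullet(E,F)$. In particular $\MP{\ch E}{\ch F}=\chi(E,F)$.
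\end{Proposition}

\begin{proof}
The Hochschild complex is a functor, and isomorphic dg functors induce the same map on homology. Adjointness follows from the isomorphism $\RHom(\Psi-,-)\cong\RHom(-,\Phi-)$. The functor $\RHom$ sends the cycle $e\otimes f$ to the stated endomorphism, and the isomorphism $\HH_0(\pt)\cong k$ is the supertrace.
\end{proof}

If $X$ is a space, then by (A) every kernel in $\D(X\times X)$ preserves $\D(X)$, and these kernels are closed under composition. Thus $\KK_0(X\times X)_\Q$ is a ring, possibly without a unit, which acts on $\HH_\bullet(X)$.

\begin{Lemma}\label{lem:unit}
Let $X$ be a space. Suppose that every homogeneous $v\in\HH_\bullet(X)$ is fixed by some $\kappa\in\KK_0(X\times X)_\Q$. Then both conclusions of Theorem~\ref{thm:main} hold for $X$.
\end{Lemma}

\begin{proof}
Identify $\D(X\times X)$ with $\D(X)^{\op}\otimes\D(X)$ up to Morita equivalence, so that $A\otimes B$ acts by $E\mapsto\RHom(A,E)\otimes B$. If $\ch(\kappa)=\sum a_j\otimes b_j$, then applying $\HH$ to this action gives
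\[ \kappa_*v=\sum_j\pm\MP{a_j}{v}\,b_j. \]
So every $\kappa$ kills the right kernel of the pairing, which is therefore zero. The duality $\D(X)^{\op}\cong\D(X)$ in the first variable turns the pairing into the one induced by $\RG(X,E\otimes F)$, which is graded symmetric. So the left kernel is zero too.

For the second conclusion we may take the $v_j$ homogeneous. If $\kappa$ fixes $v_1,\dots,v_{r-1}$ and $\kappa'$ fixes $v_r-\kappa_*v_r$, then $\kappa+\kappa'-\kappa'\circ\kappa$ fixes all the $v_j$.
\end{proof}

\section{Approximating the diagonal}\label{sec:approx}

In this section we show that, in the presence of a good moduli space, any given object sees only a coherent part of the identity kernel.

\begin{Proposition}\label{prop:approx}
Let $U$ be a smooth stack, let $f\colon U\to Y$ be a proper morphism of stacks, and let $Y\to W$ be a good moduli space with $W$ separated. Then $\Delta_*\cO_U$ is an increasing union of coherent sheaves $B_0\subset B_1\subset\cdots$ on $U\times_WU$ such that, for each $E\in\D(U)$, the map $B_N(E)\to E$ is an isomorphism for all large $N$.
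\end{Proposition}

\begin{proof}
The algebra $A=\Delta_*\cO_Y$ on $Y\times_WY$ is of finite type. Choose a coherent subsheaf $A_1$ which contains $1$ and generates $A$. Let $A_N\subset A$ be its $N$-th power, with $A_0$ the image of the structure sheaf, and put
\[ \cR=\bigoplus_{N\ge0}A_Nt^N. \]
The second projection $p_2$ is a base change of $Y\to W$. The submodule $p_{2*}A_N$ of $p_{2*}A=\cO_Y$ contains $1$, so $p_{2*}\cR=\cO_Y[t]$. By (C), $\Spec\cR\to Y\times\Aff^1$ is a good moduli space morphism.

The diagonal $U\to U\times_YU$ is proper and affine, hence finite. So $B=\Delta_*\cO_U$ is a finite module over the underived pull-back of $A$ to $U\times_WU$. Choose a coherent subsheaf $B_0$ generating it, and put $B_N=A_N\cdot B_0$. Then $\bigoplus_NB_Nt^N$ is a coherent sheaf on the first stack in the sequence
\[ \Spec\cR\times_{Y\times_WY}(U\times_WU)\longrightarrow \Spec\cR\times_{p_2,Y}U\longrightarrow U\times\Aff^1. \]
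The first arrow is a base change of $f$, and the second is a good moduli space morphism.

Tensor this sheaf with the perfect complex $p_1^*E$ and push forward. We find that $\bigoplus_NB_N(E)$ has finitely many cohomology sheaves, each a finitely generated graded $\cO_U[t]$-module. On such a module $t$ is bijective in large degrees. Hence $B_N(E)\to B_{N+1}(E)$ is an isomorphism for large $N$. The colimit of these maps is $B(E)=E$.
\end{proof}

This already proves Theorem~\ref{thm:main} when $Y$ has a proper good moduli space, because every Hochschild class comes from some subcategory $\langle E\rangle$. In general the sheaves $B_N$ exist only on charts, and we have to combine them.

\section{The nerve of a good cover}\label{sec:nerve}

In this section we first arrange that the moduli spaces of all the charts are open subsets of one variety. We then study how these open subsets overlap.

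\subsection{A common base.}\label{subsec:base}

Let $f\colon X\to Y$ be as in Theorem~\ref{thm:main}. We may assume that $X$ is connected. Replacing $Y$ by the image of $X$, we may assume that $Y$ is integral and $f$ is surjective. Choose a finite cover $(Y_i)_{i\in I}$ by non-empty open substacks with separated good moduli spaces.

For non-empty $\sigma\subset I$ put $Y_\sigma=\bigcap_{i\in\sigma}Y_i$. This is affine over $\prod_{i\in\sigma}Y_i$, so it has a separated good moduli space $M_\sigma$. Choose compactifications $\overline M_\sigma$~\cite{CLO}. By Chow's lemma there is a projective variety $S$, birational to $M_I$, on which the rational maps to all the $\overline M_\sigma$ are morphisms. Let $S_\sigma\subset S$ be the inverse image of $M_\sigma$.

Let $Y'\subset Y\times S$ be the closure of the graph of the dominant rational map $Y\dashrightarrow S$. It is proper over $Y$, so it is cohomologically proper. Its part over $Y_\sigma$ is a closed substack of $Y_\sigma\times_{M_\sigma}S_\sigma$ which dominates $S_\sigma$. By (C), this part has good moduli space $S_\sigma$.

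Let $X'$ be a functorial resolution of singularities~\cite{Wlo} of the closure of the graph of $X\dashrightarrow S$. Then $X'$ is proper over $Y'$. The morphism $g\colon X'\to X$ is a representable, proper, birational morphism of smooth stacks, so $g_*g^*$ is the identity of $\D(X)$. If $\kappa'$ fixes $g^*v$, then $(g\times g)_*\kappa'$ fixes $v$.

By Lemma~\ref{lem:unit} we may therefore replace $X$ and $Y$ by $X'$ and $Y'$. From now on we have a morphism $\pi\colon Y\to S$ such that each $Y_\sigma\to S_\sigma$ is a good moduli space, with $S_\sigma$ open in $S$.

\subsection{Acyclicity.}

Fix a point $s\in S$. Define simplicial complexes
\[ P=\{\sigma: s\in S_\sigma\},\qquad P(y)=\{\sigma\in P: y\in Y_\sigma\}\quad(y\in Y). \]

\begin{Lemma}\label{lem:acyclic}
There is an open neighbourhood $W$ of $s$, contained in $S_\sigma$ for all $\sigma\in P$, such that $P(y)$ is acyclic for every point $y$ of $\pi^{-1}(W)$.
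\end{Lemma}

\begin{proof}
First note that, for a noetherian $k$-algebra $R$, coherent sheaves on $Y\times\Spec R$ have finitely generated cohomology over $R$. Indeed, each is a quotient of $F\otimes_kR$ with $F$ coherent on $Y$, so this follows by descending induction on the degree.

Suppose that $\pi(y)$ specializes to $s$, and let $J=\{i:y\in Y_i\}$. If $\pi(y)=s$, then $P(y)$ is the full simplex $\Delta^J$. Otherwise represent $y$ by $\Spec L\to Y$, with $L$ a finitely generated field over $k$. Choose a discrete valuation ring $R$ with fraction field $L$ and centre $s$ on $S$.

Let $C$ be the scheme-theoretic image of $\Spec L\to Y\times_S\Spec R$. It is covered by the inverse images of the $Y_i$ with $i\in J$. For $\sigma\subset J$, the good moduli space of the inverse image of $Y_\sigma$ is a closed subscheme of $S_\sigma\times_S\Spec R$ containing the generic point. So it is $\Spec R$ if $\sigma\in P$, and $\Spec L$ otherwise. The \v Cech complex of $\cO_C$ thus fits in an exact sequence
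\[ 0\to\check C^\bullet(\cO_C)\to C^\bullet(\Delta^J;L)\to C^\bullet(P(y);L/R)\to0. \]
If $P(y)$ is empty, then $H^0(\cO_C)=L$. If not, then
\[ H^{j+1}(\cO_C)\cong\widetilde H^j(P(y);\Q)\otimes_\Q L/R\qquad(j\ge0). \]
Neither $L$ nor $L/R$ is finitely generated over $R$, so $P(y)$ is acyclic.

The complex $P(y)$ depends only on $J$. So the points $y$ for which it is not acyclic form a constructible set. Its image in $S$ is constructible and contains no generization of $s$, so the closure of the image misses $s$. Remove this closure from $\bigcap_{\sigma\in P}S_\sigma$ to get $W$.
\end{proof}

We will use acyclicity through the following form of descent.

\begin{Lemma}\label{lem:descent}
Let $a\mapsto U_a$ be an order-reversing map from a finite poset to the open substacks of a stack $U$. Suppose that the poset $\{a:x\in U_a\}$ is acyclic for every point $x$. Then $\mathscr F(U)\cong\holim_a\mathscr F(U_a)$ for every Zariski sheaf $\mathscr F$ of rational spectra on $U$.
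\end{Lemma}

\begin{proof}
Let $\Q_{U_a}$ be the constant sheaf on $U_a$ extended by zero. The map $\hocolim_a\Q_{U_a}\to\Q_U$ is an equivalence on stalks. It is therefore an equivalence, since the topological space of $U$ is noetherian and finite dimensional. Now map into $\mathscr F$.
\end{proof}

\section{Gluing the approximations}\label{sec:glue}

In this section we prove a version of Theorem~\ref{thm:main} over the neighbourhood $W$ of Lemma~\ref{lem:acyclic}. We first write a Hochschild class in terms of its restrictions to the charts. We then replace kernels on charts by coherent kernels on the whole stack.

Let $U\subset X$ be the inverse image of $W$. For $\sigma\in P$ let $U_\sigma=U\cap f^{-1}(Y_\sigma)$. Proposition~\ref{prop:approx} applies to every $U_\sigma$, with the same base $W$.

Fix a closed subset $Z\subset S$. For $V$ open in $X$, let $\D_Z(V)\subset\D(V)$ consist of the complexes supported over $Z$, and put $H_Z(V)=\HH(\D_Z(V))$. By (B) and (D), $H_Z$ is a Zariski sheaf. Throughout the section, $u$ is a fixed homogeneous homology class of $H_Z(U)$.

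\subsection{Admissible kernels.}

\begin{Definition}
Let $\sigma\in P$ and let $V\subset U$ be open. A kernel $M\in\QC(U_\sigma\times V)$ is \emph{admissible} if it vanishes outside $U_\sigma\times_WV$ and sends $\D(U_\sigma)$ into $\D(V)$. We write $\bA(\sigma,V)$ for the category of admissible kernels, and $\bC(\sigma,V)$ for the category of bounded coherent complexes on $U_\sigma\times V$ supported on $U_\sigma\times_WV$.
\end{Definition}

The projection $U_\sigma\times_WV\to V$ preserves coherence by (B) and (C), so $\bC(\sigma,V)\subset\bA(\sigma,V)$. The categories $\bA(\sigma,V)$ are functorial for restriction in $V$. For $\sigma\subset\tau$, push-forward along $j\colon U_\tau\to U_\sigma$ gives a functor
\[ j_*\colon\bA(\tau,V)\to\bA(\sigma,V), \]
which on integral transforms is precomposition with $j^*$. It does not preserve coherence, which is why we need the larger categories. The support condition ensures that admissible kernels preserve $\D_Z$. For $M\in\bA(\sigma,U)$ we put
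\[ [M]_\sigma=M_*(u|_{U_\sigma}), \]
a homology class of $H_Z(U)$.

\begin{Lemma}\label{lem:choice}
There are objects $E_1,E_2,\dots$ of $\D(U)$, each a summand of the next, and kernels $K_{\sigma,n}\in\bC(\sigma,U_\sigma)$ with maps to the identity kernel, such that for all $\sigma\in P$:
\begin{itemize}
\item[(i)] $K_{\sigma,n}(E_n)\to E_n$ is an isomorphism on $U_\sigma$;
\item[(ii)] $K_{\sigma,n}\in\langle A\boxtimes E_{n+1}\rangle$ for some $A\in\D(U_\sigma)$;
\item[(iii)] $\D(U_\sigma)$ is the union of the subcategories $\langle E_n|_{U_\sigma}\rangle$.
\end{itemize}
\end{Lemma}

\begin{proof}
Start with $E_1=0$. Given $E_n$, let $K_{\sigma,n}$ be a sheaf $B_N$ of Proposition~\ref{prop:approx}, with $N\ge n$ large enough for (i). By (A) it lies in some $\langle A\boxtimes A'\rangle$. Extend these objects $A'$ to $U$ and add them to $E_n$ to get $E_{n+1}$.

Any $E\in\D(U_\sigma)$ is isomorphic to $K_{\sigma,n}(E)$ for large $n$. It then lies in the localizing subcategory generated by $E_{n+1}$. Since it is compact, it lies in $\langle E_{n+1}\rangle$~\cite[Lemma~2.2]{Nee}.
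\end{proof}

Let $M\in\bA(\sigma,V)$. By (ii), $M\circ K_{\sigma,n}$ lies in $\langle A\boxtimes M(E_{n+1})\rangle$. So it belongs to $\bC(\sigma,V)$, and it is zero if $M(E_{n+1})=0$. By (i), the map $M\circ K_{\sigma,n}\to M$ is an isomorphism on the objects of $\langle E_n\rangle$.

Put $\bB_{\sigma,n}=\langle E_n|_{U_\sigma}\rangle\cap\D_Z(U_\sigma)$. By (iii), $H_Z(U_\sigma)$ is the colimit of the complexes $\HH(\bB_{\sigma,n})$. We fix an integer $m$ such that $u|_{U_\sigma}$ comes from $\HH_\bullet(\bB_{\sigma,m})$ for every $\sigma\in P$. Then
\begin{equation}\label{eq:trunc}
[M]_\sigma=[M\circ K_{\sigma,m}]_\sigma\qquad\text{for all }M\in\bA(\sigma,U).
\end{equation}

\subsection{Decomposing the identity.}\label{subsec:purity}

\begin{Proposition}\label{prop:purity}
The class $u$ is a rational linear combination of classes $[M]_\sigma$ with $\sigma\in P$ and $M\in\bA(\sigma,U)$.
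\end{Proposition}

\begin{proof}
Let $\bA_n(\sigma,V)$ be the Verdier quotient of $\bA(\sigma,V)$ by the kernels $M$ with $M(E_n)=0$. It is functorial in $\sigma$ and $V$, and hence so is
\[ \widehat\GG(\sigma,V)=\holim_n\KK(\bA_n(\sigma,V))_\Q. \]

\emph{Step 1: $\widehat\GG(\sigma,-)$ is a Zariski sheaf with connective values.} Consider the functors
\[ a_n\colon\bC(\sigma,V)\to\bA_n(\sigma,V),\qquad b_n\colon\bA_{n+1}(\sigma,V)\to\bC(\sigma,V), \]
where $a_n$ is induced by the inclusion and $b_n(M)=M\circ K_{\sigma,n}$. They are natural in $V$, and $a_nb_n$ is naturally isomorphic to the transition functor of the tower. So $\widehat\GG(\sigma,V)$ is also the limit of a tower in which every term is $\GG(U_\sigma\times_WV)_\Q$, with transition maps $t_n=b_na_{n+1}$. It is a sheaf in $V$ by (B).

We have $t_nt_{n+1}=b_n(a_{n+1}b_{n+1})a_{n+2}=t_n$. The tower of groups $\pi_0$ therefore satisfies the Mittag-Leffler condition. As the terms are connective, Milnor's exact sequence shows that the limit is connective.

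\emph{Step 2: the action on homology.} Restriction gives functors
\[ \bA_n(\sigma,V)\to\Fun(\bB_{\sigma,n},\D_Z(V)), \]
natural in $n$, $\sigma$ and $V$. Applying~\eqref{eq:action} and taking the limit over $n$, we get natural maps $\widehat\GG(\sigma,V)\to\RHom_k(H_Z(U_\sigma),H_Z(V))$. Precomposing with restriction from $U$ gives a map
\[ \rho\colon\mathscr G(V):=\hocolim_{\sigma\in P^{\op}}\widehat\GG(\sigma,V)\longrightarrow\RHom_k(H_Z(U),H_Z(V)). \]
The colimit is finite, so both sides are Zariski sheaves in $V$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:descent}, the value of each on $U$ is the limit of its values on the $U_\tau$, for $\tau\in P$.

\emph{Step 3: the identity lifts to $\mathscr G(U)$.} Let $\widetilde P$ be the poset of pairs $\sigma\subset\tau$ in $P$, with $(\sigma,\tau)\le(\sigma',\tau')$ if $\sigma'\subset\sigma$ and $\tau\subset\tau'$. The restriction functors $\D(U_\sigma)\to\D(U_\tau)$ are admissible. They form an object of $\holim_{\widetilde P}\bA(\sigma,U_\tau)$, namely the identity transformation of the diagram $\tau\mapsto\D(U_\tau)$. This object gives a class $\varepsilon$ in $\pi_0$ of
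\[ \holim_{(\sigma,\tau)\in\widetilde P}\mathscr G(U_\tau)\cong\holim_{\tau\in P}\mathscr G(U_\tau)\cong\mathscr G(U). \]
The first equivalence is cofinality. Indeed, the pairs with $\tau\subset\tau_0$ form a contractible poset, as $(\sigma,\tau)\le(\sigma,\tau_0)\ge(\tau_0,\tau_0)$.

By naturality of~\eqref{eq:action}, $\rho(\varepsilon)$ is the composite of the restriction cone $H_Z(U)\to H_Z(U_\bullet)$ with the identity transformation of the diagram $H_Z(U_\bullet)$. So $\rho(\varepsilon)$ is the identity of $H_Z(U)$.

\emph{Step 4.} By Step 1, $\mathscr G(U)$ is a colimit of connective spectra. So $\pi_0\mathscr G(U)$ is generated by the groups $\pi_0\widehat\GG(\sigma,U)$, and we can write $\varepsilon=\sum_\sigma\varepsilon_\sigma$ accordingly. The action of $\varepsilon_\sigma$ on $u|_{U_\sigma}$ is that of its image in $\KK_0(\bA_m(\sigma,U))_\Q$. This image is a rational combination of admissible kernels, so the equality $u=\rho(\varepsilon)u$ is the required expression.
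\end{proof}

\subsection{From charts to the whole stack.}\label{subsec:dev}

Let $K$ be a coherent sheaf on $U\times_WU$, and let $K_\sigma$ be its restriction to $U_\sigma\times_WU$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:descent}, $K$ is the limit over $P$ of the push-forwards of the $K_\sigma$. Filtering $P$ by skeleta, we see that $K$ preserves $\D_Z(U)$ and that
\begin{equation}\label{eq:cech}
K_*u=\sum_{\sigma\in P}(-1)^{\dim\sigma}[K_\sigma]_\sigma.
\end{equation}
Let $\Lambda$ be the rational span of all these classes $K_*u$.

\begin{Proposition}\label{prop:local}
We have $u\in\Lambda$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:purity}, equation~\eqref{eq:trunc} and d\'evissage, it is enough to prove the following for every reduced closed substack $T\subset U$:
\begin{quote}
$[F]_\sigma\in\Lambda$ for all $\sigma\in P$ and all coherent sheaves $F$ on $U_\sigma\times_WT$.
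\end{quote}
We use noetherian induction, so we assume this for all proper closed substacks of $T$. By additivity we may take $T$ to be integral.

\emph{Step 1: generic classes.} Let $V$ be the complement in $U$ of a proper closed subset of $T$. Let $M\in\bA(\sigma,V)$ vanish outside $U_\sigma\times(T\cap V)$. Consider the exact sequence
\[ \GG_0(U_\sigma\times_W(T\setminus V))\to\GG_0(U_\sigma\times_WT)\to\GG_0(U_\sigma\times_W(T\cap V))\to0. \]
Lift the class of $M\circ K_{\sigma,m}$ to the middle group, apply $[-]_\sigma$, and reduce modulo $\Lambda$. By the inductive hypothesis the result is independent of the lift. We denote it by $\{M\}_\sigma$. It has the following properties.
\begin{itemize}
\item[(a)] It is additive in $M$, and is unchanged when $V$ is shrunk.
\item[(b)] It is zero if $M(E_{m+1})$ vanishes at the generic point of $T$.
\item[(c)] If $V=U$, it is the class of $[M]_\sigma$ modulo $\Lambda$.
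\item[(d)] If $\sigma\subset\tau$ and $M\in\bA(\tau,V)$, then $\{j_*M\}_\sigma=\{M\}_\tau$.
\end{itemize}
Properties (a) and (b) follow from the definition and the remarks after Lemma~\ref{lem:choice}, and (c) is~\eqref{eq:trunc}. For (d), properties (a) and (b) let us replace $M$ by $M\circ K_{\tau,m+1}$, and then by a coherent sheaf on $U_\tau\times_W(T\cap V)$. This extends to a coherent sheaf $F$ on $U_\tau\times_WT$. Now (d) follows from (c), because $[j_*F]_\sigma=[F]_\tau$.

Every $\{M\}_\sigma$ is a combination of classes $\{F\}_\sigma$ with $F$ a coherent sheaf on $U_\sigma\times_WT$. We must show that these classes vanish.

\emph{Step 2: concentration at a closed point.} Let $w\in W$ be the image of the generic point of $T$. Let $y_\sigma$ be the unique closed point of the fibre of $Y_\sigma$ over $w$. Let $\Xi$ be its closure in $Y_\sigma$, with ideal sheaf $\cI$. We claim that $\{\cI^NF\}_\sigma=0$ for large $N$.

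Let $\Spec L\to T$ be a generic point of a smooth chart; this morphism is flat. Write a subscript $L$ for base change along it, and let $\cJ$ be the ideal generated by $\cI$ on $Y_{\sigma,L}=Y_\sigma\times_S\Spec L$. This stack has good moduli space $\Spec L$, and $\cJ$ is a proper ideal. So $\Gamma(\cJ^N)=0$ for $N\ge1$, and the relative spectrum of $\bigoplus_N\cJ^N$ also has good moduli space $\Spec L$.

The sheaf $\bigoplus_N\cJ^NF_L$ is coherent on the pull-back of this relative spectrum along the proper morphism $U_{\sigma,L}\to Y_{\sigma,L}$. By (B) and (C), the complex
\[ \bigoplus_N\RG(U_{\sigma,L},E_{m+1}\otimes\cJ^NF_L) \]
has finite dimensional total cohomology over $L$. So its summands vanish for large $N$, and the claim follows from (b). Replacing $F$ by $F/\cI^NF$, we may assume that $F$ is supported over $\Xi$.

\emph{Step 3: changing the chart.} The fibre of $\Xi$ over $w$ is the single point $y_\sigma$. So for $\tau\in P(y_\sigma)$ the set $\pi(\Xi\setminus Y_\tau)$ is a constructible subset of $\overline{\{w\}}$ which misses $w$. Its closure also misses $w$. We can therefore choose $V$ so that the support of $F|_{U_\sigma\times V}$ lies in $U_\tau\times V$ for all $\tau\in P(y_\sigma)$.

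For such $\tau$, let $M_\tau$ be the push-forward of $F$ from $(U_\sigma\cap U_\tau)\times V$ to $U_\tau\times V$. It is admissible, since $M_\tau(E)=F(E')|_V$ for any $E'\in\D(U_\sigma)$ extending $E|_{U_\sigma\cap U_\tau}$. We have $M_\sigma=F|_{U_\sigma\times V}$, and $j_*M_{\tau'}=M_\tau$ whenever $\tau\subset\tau'$. The complex $P(y_\sigma)$ is connected, so (d) gives
\begin{equation}\label{eq:move}
\{M_\tau\}_\tau=\{F\}_\sigma\qquad\text{for all }\tau\in P(y_\sigma).
\end{equation}

\emph{Step 4.} Suppose first that $y_\sigma$ is closed in the whole fibre $\pi^{-1}(w)$. Let $\overline\Xi$ be the closure of $\Xi$ in $Y$. Then $\overline\Xi\setminus\Xi$ misses this fibre. After shrinking $V$ as in Step 3, the support of $F|_{U_\sigma\times V}$ is closed in $U\times V$. So its push-forward to $U\times V$ is coherent, and extends to a coherent sheaf $K$ on $U\times_WT$.

Over $V$, the sheaf $K_\tau$ equals $M_\tau$ if $\tau\in P(y_\sigma)$, and is zero otherwise. Reducing~\eqref{eq:cech} modulo $\Lambda$ and using~\eqref{eq:move}, we get
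\[ 0=\chi(P(y_\sigma))\,\{F\}_\sigma=\{F\}_\sigma. \]
Thus all the classes $\{M\}_\sigma$ vanish when $y_\sigma$ is closed in $\pi^{-1}(w)$.

In general $y_\sigma$ specializes to a closed point $y'$ of $\pi^{-1}(w)$. Choose a vertex $i$ of the non-empty complex $P(y')$. Then $y'=y_i$, and $i\in P(y_\sigma)$ because $Y_i$ is open. By~\eqref{eq:move} and the first case, $\{F\}_\sigma=\{M_i\}_i=0$.
\end{proof}

\section{Non-degeneracy}\label{sec:proof}

We now pass from neighbourhoods in $S$ to all of $S$, and record two consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are in the situation of Section~\ref{subsec:base}. We show, by noetherian induction on the closed subset $Z\subset S$, that every homogeneous $v\in\HH_\bullet(X)$ which lifts to a class $\tilde v$ of $H_Z(X)$ is fixed by some $\kappa\in\KK_0(X\times X)_\Q$. If $Z$ is empty then $v=0$.

Otherwise choose $s\in Z$, and let $W$ and $U$ be as in Section~\ref{sec:glue}. By Proposition~\ref{prop:local}, the class $\tilde v|_U$ is fixed by a rational combination of coherent sheaves on $U\times_WU$. Extend these sheaves to $X\times_SX$, and let $\kappa_1$ be the resulting combination. Kernels on $X\times_SX$ preserve $\D_Z(X)$ and commute with restriction to $U$. So $\tilde v-\kappa_{1*}\tilde v$ restricts to zero on $U$. By the exact triangle
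\[ H_{Z\setminus W}(X)\to H_Z(X)\to H_Z(U), \]
it lifts to $H_{Z\setminus W}(X)$. By induction, some $\kappa_2$ fixes $v-\kappa_{1*}v$. Then $\kappa_1+\kappa_2-\kappa_2\circ\kappa_1$ fixes $v$.

The case $Z=S$ and Lemma~\ref{lem:unit} give the theorem.
\end{proof}

\begin{Corollary}
Let $X$ be as in Theorem~\ref{thm:main}, and let $\Phi$ be a fully faithful dg functor from $\D(X)$ to a proper dg category. Then $\Phi_*$ is an injective isometry, whether or not $\Phi$ has an adjoint.
\end{Corollary}

\begin{proof}
The isomorphism $\RHom(\Phi-,\Phi-)\cong\RHom(-,-)$ shows that $\Phi_*$ preserves the pairing. Its kernel is therefore contained in the kernel of the pairing.
\end{proof}

\begin{Corollary}
Let $X$ be a space. Suppose that $\D(X)$ has a semiorthogonal decomposition, possibly infinite, in which each piece is an orthogonal summand of the derived category of a stack as in Theorem~\ref{thm:main}. Then the Mukai pairing of $X$ is non-degenerate.
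\end{Corollary}

\begin{proof}
We have $\HH_\bullet(X)=\bigoplus_iH_i$, where the pairing is non-degenerate on each $H_i$ and $\MP{H_j}{H_i}=0$ for $j>i$. If $v_j$ is the last non-zero component of $v$, then $\MP{w}{v}=\MP{w}{v_j}$ for $w\in H_j$. So $v$ is not in the right kernel. For the left kernel use the first non-zero component.
\end{proof}

By the main theorem of~\cite{HL}, this includes the quotient stacks with a complete Kirwan--Ness stratification studied in~\cite{HLP}.

\section{A degenerate example}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. We attach a stack to a simplicial complex in such a way that acyclic complexes give spaces. If a finite group acts on the complex, the Hochschild homology of the quotient also sees the fixed subcomplexes, and these need not be acyclic.

\subsection{An action on a contractible complex.}

Let $\Gamma=\Z/6$, with generator $g$. The following is a special case of~\cite{Oli}; we include a construction.

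\begin{Lemma}\label{lem:oliver}
There is a finite contractible simplicial complex $P$ with a $\Gamma$-action such that $P^g\simeq S^1\vee S^2$ and every $g$-invariant simplex is fixed pointwise.
\end{Lemma}

\begin{proof}
Let $g$ act on $\mathbb R\oplus\mathbb R\oplus\mathbb C$ by $(1,-1,e^{2\pi i/3})$, and let $S^4$ be the one-point compactification. Its fixed set is a circle. Take small disjoint balls of radius $\epsilon$ about the three points of the orbit of $(0,0,1)$ and the two points of the orbit of $(0,1,0)$.

Define $\varphi\colon S^4\to S^4$ as follows. Outside the balls it is constant, with value $\infty$. On each of the first three balls, with centre $p$, it is $x\mapsto(x-p)/(\epsilon-|x-p|)$. On the other two it is the same map followed by reflection in the first coordinate. Then $\varphi$ is equivariant, has degree $3-2=1$, and is constant on the fixed circle. So its mapping cone is contractible, with fixed set $S^1\vee S^2$. Replace the cone by an equivariantly homotopy equivalent finite simplicial complex, and subdivide barycentrically.
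\end{proof}

\subsection{The stack.}

Let $P$ be a finite simplicial complex with vertex set $I$. Let $\Omega_P\subset\Aff^I\times\Aff^1$ be the open set of points $(x,y)$ whose set of vanishing coordinates is empty, is a simplex of $P$, or consists of $y$ alone. The torus $\Gm^I$ acts by $\lambda\cdot(x,y)=((\lambda_ix_i)_i,\,y\prod_i\lambda_i)$. Put
\[ X_P=[\Omega_P/\Gm^I],\qquad t=y^{-1}\prod_ix_i\colon X_P\to\mathbb P^1. \]
This is a smooth stack. The map $t$ is an isomorphism over $\mathbb P^1\setminus\{0\}$, and the fibre over $0$ has one point for each simplex of $P$.

For $\sigma\in P$, let $X_\sigma\subset X_P$ be the open substack where $x_i\neq0$ for all $i\notin\sigma$. Over $\Aff^1$ it is the quotient of an affine scheme with ring of invariants $k[t]$. So $X_\sigma\to\mathbb P^1$ is a good moduli space, and $X_P$ is locally good.

Now let $P$ be as in Lemma~\ref{lem:oliver}. The simplices $\sigma$ for which $X_\sigma$ contains a given point are either all the simplices of $P$, or those containing a fixed one. Both posets are contractible. By Lemma~\ref{lem:descent}, the cohomology of a coherent sheaf on $X_P$ is a finite limit of its cohomologies on the $X_\sigma$. Hence $X_P$ is a space. Put
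\[ G=\Gm^I\rtimes\Gamma,\qquad X=[\Omega_P/G]=[X_P/\Gamma]. \]
Then $X$ is also a space. Its stabilizers are subgroups of $G$, so they are linearly reductive.

\subsection{Its Hochschild homology.}

The Hochschild complex of a smooth quasi-projective quotient stack is the complex of functions on its derived inertia stack~\cite{BFN,HLP}. In our case this gives
\begin{equation}\label{eq:koszul}
\HH(\D(X))\cong\RG(G\times\Omega_P,\mathrm{Kos})^G,
\end{equation}
where $\mathrm{Kos}$ is the Koszul complex of the $N=|I|+1$ coordinates of the function $(\gamma,z)\mapsto\gamma z-z$. The same formula holds for $X_P$ and for open substacks, compatibly with restriction.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Positive degrees.} Over $t\in\Gm$ the stabilizers are finite, and outside this locus $\Omega_P$ has finitely many orbits. So the locus $\gamma z=z$ has dimension at most $\dim G+1$. Its codimension in the smooth scheme $G\times\Omega_P$ is at least $N-1$. By depth sensitivity, $\mathrm{Kos}$ has homology only in degrees $0$ and $1$. Hence $\HH_n(X)=0$ for $n\ge2$.

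\emph{The summand of $g$.} The complex~\eqref{eq:koszul} is a direct sum over the components of $G$, since $\Gamma$ is abelian. Suppose that $\gamma$ lies in the component of $g$ and that $\gamma z=z$. Then the set of vanishing coordinates of $z$ is $g$-invariant. So $z$ lies in the open set $\Omega'$ where $x_i\ne0$ for every vertex $i$ outside $P^g$. The summand of $g$ is therefore unchanged when we replace $\Omega_P$ by $\Omega'$.

Setting these coordinates $x_i$ equal to $1$ identifies $[\Omega'/G]$ with $X_{P^g}\times B\Gamma$. So the summand of $g$ is $\HH(\D(X_{P^g}))$.

\emph{Negative degrees.} We compute this summand from the analogue of~\eqref{eq:koszul} for $X_{P^g}$. Give each Koszul generator the multidegree of the corresponding coordinate. The invariant elements are those of multidegree $(d,\dots,d;-d)$ for some $d\in\Z$, which we call the weight. Thus $t$ has weight $1$. Fix $d<0$.

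For $\sigma\in P^g\cup\{\emptyset\}$, let $\Omega_\sigma\subset\Omega_{P^g}$ be the affine open set where $y\neq0$ and $x_i\neq0$ for $i\notin\sigma$. Let $\Omega_\infty$ be the affine open set where all $x_i\neq0$. These sets cover $\Omega_{P^g}$ and are closed under intersection. In weight $d$ their contributions are as follows.
\begin{itemize}
\item For $\sigma\neq\emptyset$, the chart $\Omega_\sigma$ contributes zero, since degrees in $x_i$ are non-negative for $i\in\sigma$.
\item The quotient of $\Omega_\emptyset$ is $\Gm$. It contributes $C_d=k\,t^d\oplus k\,t^{d-1}\mathrm{d}t\,[1]$.
\item Restriction from $\Omega_\infty$ to $\Omega_\emptyset$ is an isomorphism, since the degree $-d$ in $y$ is positive.
\end{itemize}
By Mayer--Vietoris we may discard $\Omega_\infty$. The weight $d$ part is then the limit of a diagram on $P^g\cup\{\emptyset\}$ which is $C_d$ at $\emptyset$ and zero elsewhere. This limit is
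\[ \operatorname{fibre}\bigl(C_d\to C^\bullet(P^g;k)\otimes C_d\bigr)\cong\widetilde C^\bullet(P^g;k)[-1]\otimes C_d. \]
Since $H^2(P^g;k)=k$, it contributes a non-zero class to $\HH_{-3}(X)$ for every $d<0$. All these classes pair to zero with $\HH_\bullet(X)$, because $\HH_3(X)=0$.
\end{proof}

\end{document}
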